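\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bbr}{\mathbb R}
\newcommand{\rjk}{\mathcal R_{j,k}}
\newcommand{\rkj}{\mathcal R_{k,j}}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Injectivity and Inversion of Mixed Radon Transforms]
{Injectivity and Inversion of Radon Transforms for Mutually Orthogonal
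Affine Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed Radon transform integrates a function of affine $j$-planes in
$\bbr^n$ over the planes that cross a given $k$-plane perpendicularly.
Rubin and Wang inverted it for $j+k=n-1$ under a logarithmic
integrability condition and conjectured that it is non-injective when
$j+k<n-1$. We show that the conjecture is true for $j>k$ and false for
$j\le k$. In every injective case we obtain an explicit inversion formula
for all functions $f$ such that the transform of $|f|$ is locally
integrable. In the remaining cases the same formula recovers the averages
of $f$ over the $j$-planes containing a $k$-plane. These averages carry
exactly the same information as the transform, and the null space is
generated by Pfaffian differential operators. The weight that defines our
class of functions cannot be replaced by an essentially smaller one.
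\end{abstract}

\maketitle

\section{Introduction}

Let $j,k\ge1$ and $\ell=n-j-k\ge1$. We write an affine $j$-plane
$\tau\in G(n,j)$ as $\xi+u$, where $\xi$ is a linear subspace and
$u\in\xi^\perp$, and we put $|\tau|=|u|$. The {\it mixed $j$-plane to
$k$-plane Radon transform} of a function $f$ on $G(n,j)$ is
\be\label{def}
(\rjk f)(\zeta)=\int_{G_j(\eta^\perp)}d\xi\int_\eta f(\xi+u+v)\,du,
\qquad \zeta=\eta+v\in G(n,k).
\ee
The integration runs over the $j$-planes that intersect $\zeta$ and are
perpendicular to it. We determine when $\rjk$ is injective and what can be
reconstructed from $\rjk f$.

Gonzalez \cite{Go} inverted $\rjk$ on $C_c^\infty(G(n,j))$ when $\ell=1$
and $n$ is odd. Rubin and Wang \cite{RW19} proved that \eqref{def} is
finite almost everywhere for $f$ in the space
\be\label{class}
L^1_\ell(G(n,j))=\Big\{f:\ \int_{G(n,j)}\frac{|f(\tau)|}
{(1+|\tau|)^{\ell}}\,d\tau<\infty\Big\}.
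\ee
For $\ell=1$ they reconstructed $f$ under the stronger condition
$f\log(2+|\tau|)\in L^1_1$ \cite[Theorem 7.3]{RW19}. For $\ell\ge2$ their
formulas require $f$ to be radial or to lie in the range of the $j$-plane
transform. These two special classes are also the subject of the later
papers \cite{RW20,RW21,W}. The general case was left open in \cite{RW19},
with the conjecture that $\rjk$ is non-injective on the Schwartz space
whenever $\ell\ge2$.

Our work uses several known ideas. Strichartz \cite{St86} diagonalized
Radon transforms between affine Grassmannians by the Fourier transform
along the fibers, which leads to transforms between compact Grassmannians
in $\bbr^{n-1}$. For the latter, injectivity is decided by a comparison of
ranks \cite{GGR,Gr}. On the Schwartz space, the dichotomy below can also
be derived by combining these two facts. For functions in \eqref{class},
whose Fourier transforms are only distributions, we use instead the
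convolution-backprojection principle (cf. \cite{Ru04b}) with a new
explicit kernel. Matrix polar coordinates, which enter its construction,
were applied to inversion on compact Grassmannians in \cite{GR}. The
Pfaffian operators of Section \ref{s:ker} come from the range theorems of
Kakehi \cite{Ka} and Gonzalez and Kakehi \cite{GK} for the transforms
defined by inclusion of planes.

\medskip
{\bf Plan of the Paper and Main Results.} For $\beta\in G(n,k)$ and $j>k$,
let $(\A_kf)(\beta)$ be the average of $f$ over the $j$-planes containing
$\beta$.

\begin{theorem}\label{main}
Let $j,k\ge1$ and $j+k<n$.

{\rm (a)} If $j\le k$ or $j+k=n-1$, then $\rjk$ is injective on
$L^1_\ell(G(n,j))$. Every $f$ in this space is recovered from $\rjk f$,
almost everywhere, as the limit of the absolutely convergent integrals
\eqref{inv}.

{\rm (b)} If $j>k$ and $j+k<n-1$, then every nonempty open subset of
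$G(n,j)$ supports a nonzero $f\in C_c^\infty$ with $\rjk f=0$. The limit
of \eqref{inv} is now $\A_kf$. In $L^1_\ell(G(n,j))$ we have
$\ker\rjk=\ker\A_k$, and this space is the closed linear span of the
functions $U_Ih$, where $h\in C_c^\infty$ and $U_I$ are the differential
operators \eqref{pf}.

{\rm (c)} $\rjk|f|$ is locally integrable if and only if $f\in L^1_\ell$.
If the weight $(1+|\tau|)^{-\ell}$ in \eqref{class} is multiplied by any
positive decreasing function of $|\tau|$ that tends to zero, then the
enlarged space contains a smooth $f\ne0$ for which \eqref{def} converges
absolutely and vanishes for almost all $\zeta$.
\end{theorem}

Thus the conjecture of \cite{RW19} holds exactly when $j>k$. Part (a)
extends \cite[Theorem 7.3]{RW19} to all dimensions in which inversion is
possible and removes the logarithm from its hypothesis.

Section \ref{s:pre} collects auxiliary formulas. In Section \ref{s:ex} we
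identify the natural domain of $\rjk$ and compute the dual transform of a
Fourier integral. The inversion formula, including its convergence in
norm, is Theorem \ref{th:inv}. The null space is described in Theorem
\ref{th:ker}. Part (c) consists of Lemma \ref{l:dom} and Theorem
\ref{th:sharp}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
For a subspace $E\subset\bbr^n$, $P_E$ is the orthogonal projection onto
$E$, and $G_r(E)$ is the Grassmannian of $r$-dimensional subspaces of $E$.
We put $G_{n,r}=G_r(\bbr^n)$. Compact Grassmannians carry invariant
probability measures, and $d\tau=d\xi\,du$ on $G(n,j)$. We write
$\langle f,g\rangle=\int fg$. The space $L^1_\lambda(G(n,r))$,
$\lambda\ge0$, is defined as in \eqref{class} with exponent $\lambda$. The
motion group $M(n)$ acts on it strongly continuously, and a motion $g$ has
norm at most $(1+|g(0)|)^\lambda$. Inessential positive constants are
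denoted by $c$.

The symbol $E^r$ stands for the space of $n\times r$ matrices with columns
in $E$. For such matrices,
\[
Y\cdot Z=\tr Y^TZ,\qquad |Y|^2=Y\cdot Y,\qquad [Y]=\det(Y^TY)^{1/2}.
\]
A {\it frame} of $\alpha\in G_{n,r}$ is a matrix $X\in\alpha^r$ with
orthonormal columns. We set
\[
\sigma_{d-1}=\frac{2\pi^{d/2}}{\Gamma(d/2)},\qquad
\gamma_{d,r}=\frac{\sigma_{d-1}\cdots\sigma_{d-r}}
{\sigma_{r-1}\cdots\sigma_0}.
\]

For $\alpha,\alpha'\in G_{n,r}$ and a frame $X$ of $\alpha$, let
\[
s(\alpha,\alpha')=|P_{\alpha'^\perp}X|=(r-\tr P_\alpha P_{\alpha'})^{1/2}.
\]
If $\alpha'$ is the graph of $A:\alpha\to\alpha^\perp$, then
$s^2=\tr\,A^TA(I+A^TA)^{-1}$ and
$d\alpha'=\gamma_{n,r}^{-1}\det(I+A^TA)^{-n/2}dA$. Hence
\be\label{lap}
\lim_{\e\to0}\frac{\gamma_{n,r}}{(\pi\e^2)^{r(n-r)/2}}
\int_{G_{n,r}}e^{-s(\alpha,\alpha')^2/\e^2}d\alpha'=1.
\ee

\subsection{The Blaschke--Petkantschin Formula}
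If $\dim E=d$ and $r\le k\le d$, then for integrable $F$,
\be\label{bp}
\int_{E^r}F(Y)\,dY=\frac{\gamma_{d,r}}{\gamma_{k,r}}
\int_{G_k(E)}d\eta\int_{\eta^r}F(Y)\,[Y]^{d-k}\,dY.
\ee
The case $k=r$ is \cite[Theorem 7.2.1]{SW}. The general case follows by
applying that case in $E$ to $F$ and in each $\eta$ to $F\,[Y]^{d-k}$.

\subsection{Transforms Defined by Inclusion}
For $r\le j$, a function $f$ on $G(n,j)$ and a function $g$ on $G(n,r)$,
let
\begin{align*}
(\A_rf)(\alpha+x)&=\int_{\xi\supset\alpha}f(\xi+x)\,d\xi,\\
(\I_rg)(\xi+u)&=\int_{G_r(\xi)}d\alpha\int_{\xi\cap\alpha^\perp}
g(\alpha+u+z)\,dz;
\end{align*}
see \cite{Ru04a}. The first integral is taken with the invariant
probability measure. For $r=j$ both operators are the identity. Since
$\alpha^\perp=\xi^\perp\oplus(\xi\cap\alpha^\perp)$, Fubini's theorem gives
\be\label{duali}
\langle\A_rf,g\rangle=\langle f,\I_rg\rangle
\ee
whenever one side is finite for $|f|$ and $|g|$. The operator $\I_r$ takes
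$(1+|\beta|^2)^{-(n-k-r)/2}$ to $c\,(1+|\tau|^2)^{-\ell/2}$. Therefore
$\A_r$ is bounded from $L^1_\ell(G(n,j))$ to $L^1_{n-k-r}(G(n,r))$.

\section{Existence and the Fourier Transform}\label{s:ex}

We use two facts from \cite[Lemma 3.2 and Example 4.4]{RW19}. The first is
the duality
\be\label{dual}
\langle\rjk f,w\rangle=\langle f,\rkj w\rangle,
\ee
valid whenever one side is finite for $|f|$ and $|w|$. The second is that
$\rkj$ takes $(1+|\zeta|^2)^{-n/2}$ to $c\,(1+|\tau|^2)^{-\ell/2}$.

\begin{lemma}\label{l:dom}
The operator $\rjk$ is bounded from $L^1_\ell(G(n,j))$ to $L^1_n(G(n,k))$.
If $\rjk|f|$ is integrable over $\{|\zeta|<1\}$, then $f\in L^1_\ell$.
\end{lemma}

\begin{proof}
The first claim is immediate from the facts just quoted. Let $w$ be the
indicator of $\{|\zeta|<1\}$. Then $(\rkj w)(\xi+u)$ is at least a constant
times the measure of the set of $\eta\in G_k(\xi^\perp)$ with
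$|P_{\xi^\perp\cap\eta^\perp}u|<1/2$. Here $\xi^\perp\cap\eta^\perp$ is a
uniformly distributed $\ell$-dimensional subspace of $\xi^\perp$, so this
measure is at least $c\,(1+|u|)^{-\ell}$. Now apply \eqref{dual}.
\end{proof}

Let $m(\eta,y)$, $y\in\eta^\perp$, be continuous and rapidly decreasing in
$y$, uniformly in $\eta$. We call $m$ the {\it density} of the function
\be\label{dens}
w(\eta+v)=\int_{\eta^\perp}e^{iy\cdot v}m(\eta,y)\,dy.
\ee
This formula is correct for every $v\in\bbr^n$. Densities on $G(n,j)$ are
defined in the same way. The next lemma is a form of the projection-slice
theorem; cf. \cite{St86,GK}.

\begin{lemma}\label{l:slice}
Let $w$ be given by \eqref{dens}, and let $|w(\zeta)|\le c\,(1+|\zeta|)^{-n}$.
Then, with $\kappa=(2\pi)^j\sigma_{\ell-1}/\sigma_{n-j-1}$,
\be\label{slice}
(\rkj w)(\xi+u)=\kappa\int_{\xi^\perp}e^{iy\cdot u}\,\frac{dy}{|y|^k}
\int_{G_k(\xi^\perp\cap y^\perp)}m(\eta,y)\,d\eta.
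\ee
If $k<j$, then also
\be\label{slice2}
(\I_kw)(\xi+u)=(2\pi)^{j-k}\int_{\xi^\perp}e^{iy\cdot u}\,dy
\int_{G_k(\xi)}m(\eta,y)\,d\eta.
\ee
\end{lemma}

\begin{proof}
Let $\eta\perp\xi$. The function $v\mapsto w(\eta+u+v)$ is integrable on
$\xi$, and it is the Fourier integral of the continuous integrable function
\[
p\mapsto\int_{\xi^\perp\cap\eta^\perp}e^{iy\cdot u}m(\eta,y+p)\,dy,
\qquad p\in\xi.
\]
Fourier inversion at $p=0$ gives
\[
\int_\xi w(\eta+u+v)\,dv=(2\pi)^j\int_{\xi^\perp\cap\eta^\perp}
e^{iy\cdot u}m(\eta,y)\,dy.
\]
Average this over $\eta\in G_k(\xi^\perp)$ and write $y=t\theta$,
$|\theta|=1$. The pairs $(\eta,\theta)$ with $\eta\perp\theta$ form a
homogeneous space of $O(\xi^\perp)$, so we may integrate in $\eta$ first.
The radial measure is $\sigma_{\ell-1}t^{\ell-1}dt$, whereas that of
$\xi^\perp$ is $\sigma_{n-j-1}t^{k+\ell-1}dt$. This proves \eqref{slice}.
For \eqref{slice2}, apply Fourier inversion in $\xi\cap\eta^\perp$, where
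$\eta\subset\xi$.
\end{proof}

\section{The Inversion Formula}\label{s:inv}

Throughout this section, $0<\e\le1$ and
\be\label{r}
r=\begin{cases} j,&\text{if $j\le k$ or $\ell=1$},\\
k,&\text{if $j>k$ and $\ell\ge2$}.\end{cases}
\ee
Thus $r\le j$, and either $r\le k$ or $\ell=1$.

\subsection{The Reconstruction Kernel}
For $\eta\in G_{n,k}$ and an $n\times r$ matrix $Z$, let
\be\label{psi}
\Psi(\eta,Z)=\frac{\int_{\eta^r}e^{2iY\cdot Z-|Y|^2}[Y]^{\ell-1}dY}
{\int_{\eta^r}e^{-|Y|^2}[Y]^{\ell-1}dY},
\ee
with the convention $[Y]^0=1$. Clearly $|\Psi|\le1$. If $\ell=1$, then
$\Psi=e^{-|P_\eta Z|^2}$. If $r\le k$, then $\Psi$ is the confluent
hypergeometric function of matrix argument
${}_1F_1(\frac{n-j-1}2;\frac k2;-Z^TP_\eta Z)$ of \cite{He}, but we need
only \eqref{psi}.

\begin{lemma}\label{l:psi}
If $\dim E=n-j-1$, then
\[
\int_{G_k(E)}\Psi(\eta,Z)\,d\eta=e^{-|P_EZ|^2}.
\]
\end{lemma}

\begin{proof}
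If $\ell=1$, then $\eta=E$ and the claim is clear. Otherwise $r\le k$ and
$\dim E-k=\ell-1$. The denominator in \eqref{psi} is independent of
$\eta$. Applying \eqref{bp} to the numerator and to the denominator, we
see that the left-hand side equals
\[
\int_{E^r}e^{2iY\cdot Z-|Y|^2}dY\Big/\int_{E^r}e^{-|Y|^2}dY
=e^{-|P_EZ|^2}.\qedhere
\]
\end{proof}

We also need Kummer's function
\[
\Phi(t)={}_1F_1\Big(\frac{n+r}2;\frac{n-k}2;-t\Big),\qquad t\ge0.
\]
It satisfies $|\Phi(t)|\le c\,(1+t)^{-(n+r)/2}$. Expanding the exponential
$e^{iy\cdot z}$ and passing to polar coordinates, one finds for $t>0$
\be\label{kum}
\int_{\bbr^{n-k}}e^{iy\cdot z-t^2|y|^2/4}\,|y|^{k+r}dy
=\pi^{\frac{n-k}2}\,\frac{\Gamma(\frac{n+r}2)}{\Gamma(\frac{n-k}2)}
\Big(\frac2t\Big)^{n+r}\Phi\Big(\frac{|z|^2}{t^2}\Big).
\ee

Let $\beta=\alpha+x\in G(n,r)$, $x\in\alpha^\perp$, and let $X$ be a frame
of $\alpha$. For $\zeta=\eta+v\in G(n,k)$ we define
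\be\label{K}
K_\e(\beta,\zeta)=\Psi\Big(\eta,\frac X\e\Big)\int_\alpha
\Phi\Big(\frac{\dist(x+b,\zeta)^2}{\e^2(1+|b|^2)}\Big)
\frac{db}{(1+|b|^2)^{(n+r)/2}}.
\ee
This does not depend on the choice of $X$. For a plane $\tau=\xi+u$ of any
dimension, let
\[
\rho(\beta,\tau)^2=|P_{\xi^\perp}X|^2+\dist(x,\tau)^2.
\]
Then $\rho(\beta,\tau)=0$ if and only if $\beta\subset\tau$.

\begin{lemma}\label{l:K}
We have $|K_\e(\beta,\zeta)|\le c\,(1+\dist(x,\zeta))^{-n}$ and
\be\label{back}
\big(\rkj K_\e(\beta,\cdot)\big)(\tau)
=a\,\e^j\,e^{-\rho(\beta,\tau)^2/\e^2},\qquad
a=\frac{\pi^{\frac{j+r}2}\,\Gamma(\frac{n-j}2)\,\Gamma(\frac{n-k}2)}
{\Gamma(\frac\ell2)\,\Gamma(\frac{n+r}2)}.
\ee
\end{lemma}

\begin{proof}
Since $\dist(x,\zeta)\le|b|+\dist(x+b,\zeta)$, the integrand in \eqref{K}
is bounded by
\[
c\,\big(1+|b|^2+\dist(x+b,\zeta)^2\big)^{-(n+r)/2}
\le c\,\big(1+|b|+\dist(x,\zeta)\big)^{-n-r}.
\]
Integration over $\alpha$ gives the first claim.

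Let $w$ be the function \eqref{dens} with the continuous density
\[
m(\eta,y)=\Psi\Big(\eta,\frac X\e\Big)\,|y|^k
\exp\Big(-\frac{|P_\alpha y|^2}{\e^2|y|^2}-\frac{\e^2|y|^2}4-iy\cdot x\Big).
\]
We insert the Gaussian integral
\[
\exp\Big(-\frac{|P_\alpha y|^2}{\e^2|y|^2}\Big)
=\frac{(\e|y|)^r}{(4\pi)^{r/2}}\int_\alpha
e^{-iy\cdot b-\e^2|y|^2|b|^2/4}\,db
\]
into \eqref{dens}. The resulting double integral converges absolutely.
Integrating first in $y$ by \eqref{kum}, with $t=\e(1+|b|^2)^{1/2}$ and
$z=P_{\eta^\perp}(v-x-b)$, we obtain
\be\label{wK}
w(\zeta)=\Big(\frac2\e\Big)^n\pi^{\frac{n-k-r}2}\,
\frac{\Gamma(\frac{n+r}2)}{\Gamma(\frac{n-k}2)}\,K_\e(\beta,\zeta).
\ee
In particular, Lemma \ref{l:slice} applies to $w$.

For $0\ne y\in\xi^\perp$ and $E=\xi^\perp\cap y^\perp$ we have
\[
|P_EX|^2+|P_\alpha y|^2/|y|^2=|P_{\xi^\perp}X|^2.
\]
Hence Lemma \ref{l:psi} gives
\[
|y|^{-k}\int_{G_k(E)}m(\eta,y)\,d\eta
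=\exp\Big(-\frac{|P_{\xi^\perp}X|^2}{\e^2}-\frac{\e^2|y|^2}4-iy\cdot x\Big).
\]
By \eqref{slice},
\[
(\rkj w)(\tau)=\kappa\Big(\frac{4\pi}{\e^2}\Big)^{\frac{n-j}2}
e^{-\rho^2/\e^2}
=2^n\pi^{j+\frac\ell2}\,\frac{\Gamma(\frac{n-j}2)}{\Gamma(\frac\ell2)}\,
\e^{j-n}e^{-\rho^2/\e^2}.
\]
Comparison with \eqref{wK} yields \eqref{back}.
\end{proof}

\subsection{Reconstruction of $f$}

\begin{theorem}\label{th:inv}
Let $f\in L^1_\ell(G(n,j))$ and $\vp=\rjk f$. With $r$ as in \eqref{r}, put
\be\label{inv}
F_\e(\beta)=\frac{c_0}{\e^{\,j+(r+1)(n-j)}}
\int_{G(n,k)}\vp(\zeta)\,K_\e(\beta,\zeta)\,d\zeta,\qquad\beta\in G(n,r),
\ee
\[
c_0=\frac{\Gamma(\frac\ell2)\,\Gamma(\frac{n+r}2)}
{\pi^{\frac{n+r}2}\,\Gamma(\frac{n-j}2)\,\Gamma(\frac{n-k}2)}
\prod_{q=0}^{r-1}\frac{\Gamma(\frac{j-q}2)}{\Gamma(\frac{n-q}2)}.
\]
The integral converges absolutely for every $\beta$. Let $g=\A_rf$, so
that $g=f$ if $j\le k$ or $j+k=n-1$. Then the following hold as $\e\to0$.

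{\rm (i)} $F_\e\to g$ at every Lebesgue point of $g$. If $g$ is
continuous, the convergence is locally uniform.

{\rm (ii)} $1_{\{|\beta|\le1/\e\}}F_\e\to g$ in $L^1_{n-k-r}(G(n,r))$, and
also in $L^p$ if $g\in L^p$, $1\le p<\infty$.
\end{theorem}

\begin{proof}
STEP 1. By Lemmas \ref{l:dom} and \ref{l:K} and the duality \eqref{dual},
the integral converges absolutely and
\be\label{st1}
\int_{G(n,k)}\vp(\zeta)K_\e(\beta,\zeta)\,d\zeta
=a\,\e^j\int_{G(n,j)}f(\tau)\,e^{-\rho(\beta,\tau)^2/\e^2}d\tau.
\ee
We express the right-hand side through $g$. For $\alpha'\in G_{n,r}$ let
\[
\nu_\e(\alpha,\alpha')=\pi^{-r^2/2}\int_{(\alpha')^r}
e^{-|Y|^2}\,[P_{\alpha'}X+\e Y]^{j-r}\,dY.
\]
This function is nonnegative and bounded, and it tends to $1$ as $\e\to0$
and $s(\alpha,\alpha')\to0$. For $r=j$ it equals $1$.

Apply \eqref{bp} to $F(Z)=e^{-|Z-X|^2/\e^2}$, with $E=\xi$ and with $k$
replaced by $r$. The substitution $Z=P_{\alpha'}X+\e Y$ gives
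\[
(\pi\e^2)^{jr/2}e^{-|P_{\xi^\perp}X|^2/\e^2}
=\gamma_{j,r}\,(\pi\e^2)^{r^2/2}\int_{G_r(\xi)}
\nu_\e(\alpha,\alpha')\,e^{-s(\alpha,\alpha')^2/\e^2}d\alpha'.
\]
Moreover, for $\alpha'\subset\xi$,
\[
\int_{\xi\cap\alpha'^\perp}e^{-\dist(x,\,\alpha'+u+z)^2/\e^2}dz
=(\pi\e^2)^{(j-r)/2}e^{-\dist(x,\tau)^2/\e^2}.
\]
These two identities show that
\[
e^{-\rho(\beta,\tau)^2/\e^2}=\gamma_{j,r}\,(\pi\e^2)^{-(j-r)(r+1)/2}\,
\I_r\big[\nu_\e\,e^{-\rho(\beta,\cdot)^2/\e^2}\big](\tau).
\]
Substitute this into \eqref{st1} and use \eqref{duali}. Since
$c_0\,a\,\gamma_{j,r}\,\pi^{(r+1)(n-j)/2}=\gamma_{n,r}$, we arrive at
\be\label{appr}
F_\e(\beta)=\int_{G(n,r)}g(\beta')\,k_\e(\beta,\beta')\,d\beta',\qquad
k_\e=\frac{\gamma_{n,r}\,\nu_\e}{(\pi\e^2)^{D/2}}\,
e^{-\rho(\beta,\beta')^2/\e^2},
\ee
where $D=(r+1)(n-r)=\dim G(n,r)$.

\smallskip
STEP 2. Write $\beta'=\alpha'+x'$, $x'\perp\alpha'$, so that
\[
\rho(\beta,\beta')^2=s(\alpha,\alpha')^2+|P_{\alpha'^\perp}x-x'|^2.
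\]
Integrating first in $x'$ and using \eqref{lap}, we see that
$\int k_\e(\beta,\beta')\,d\beta'$ is independent of $\beta$, is bounded,
and tends to $1$. For small $t$, the sets $\{\beta':\rho(\beta,\beta')<t\}$
are comparable to coordinate balls of radius $t$ about $\beta$. We also
have
\be\label{tri}
|\beta'|\le|\beta|+\rho(\beta,\beta').
\ee

Let $\beta$ be a Lebesgue point of $g$, and put
\[
M(t)=\int_{\rho(\beta,\beta')<t}|g(\beta')-g(\beta)|\,d\beta'.
\]
Then $M(t)=o(t^D)$ as $t\to0$. Since $g\in L^1_{n-k-r}$, \eqref{tri} gives
$M(t)=O(t^n)$ as $t\to\infty$. As $n\le D$, the ratio $M(t)/t^D$ is
bounded. By dominated convergence,
\[
\int|g(\beta')-g(\beta)|\,k_\e\,d\beta'
\le c\int_0^\infty\frac{M(\e t)}{\e^D}\,t\,e^{-t^2}dt\to0.
\]
For continuous $g$ these bounds are locally uniform in $\beta$. This
proves (i).

\smallskip
STEP 3. We claim that for every $\lambda\ge0$,
\be\label{schur}
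\int_{|\beta|\le1/\e}\frac{k_\e(\beta,\beta')}{(1+|\beta|)^\lambda}\,d\beta
\le\frac c{(1+|\beta'|)^\lambda},
\ee
with $c$ independent of $\e$ and $\beta'$. By \eqref{tri} and the
inequality $(1+\rho)^\lambda e^{-\rho^2/\e^2}\le c\,e^{-\rho^2/2\e^2}$, it
is enough to show that
\[
\int_{|\beta|\le1/\e}e^{-\rho^2/2\e^2}d\beta\le c\,\e^D.
\]
The part where $s(\alpha,\alpha')>1/2$ is at most
$c\,\e^{r-n}e^{-1/8\e^2}$. If $s\le1/2$, then
$|P_{\alpha'}x|\le s|x|$ on $\alpha^\perp$, and therefore
\be\label{half}
|P_{\alpha'^\perp}x|\ge|x|/2\qquad(x\in\alpha^\perp).
\ee
So the integral in $x$ contributes at most $c\,\e^{n-r}$. By \eqref{lap},
the integral in $\alpha$ contributes at most $c\,\e^{r(n-r)}$. This proves
\eqref{schur}.

Consequently, the operators $g\mapsto1_{\{|\beta|\le1/\e\}}F_\e$ defined by
\eqref{appr} are uniformly bounded on $L^1_\lambda$ and, by Schur's test,
on $L^p$. It remains to prove (ii) for a continuous $g$ supported in
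$\{|\beta'|\le R\}$. On $\{|\beta|\le2R+1\}$ the convergence is uniform by
Step 2. If $|\beta|>2R+1$ and $|\beta'|\le R$, then $\rho\ge1/2$ by
\eqref{half}, so that $|F_\e(\beta)|\le c\,\e^{-D}e^{-1/4\e^2}$. The set
$\{|\beta|\le1/\e\}$ has measure $c\,\e^{r-n}$, and (ii) follows.
\end{proof}

\begin{remark}
By H\"older's inequality, $L^p(G(n,j))\subset L^1_\ell$ for
$1\le p<(n-j)/k$. This is the whole range of $p$ for which $\rjk$ is
defined on $L^p$ \cite[Corollary 5.4]{RW19}. In the injective cases,
Theorem \ref{th:inv} reconstructs all such functions, almost everywhere
and in the $L^p$-norm.
\end{remark}

\section{The Null Space}\label{s:ker}

In this section $j>k$ and $\ell\ge2$. In particular, $n\ge2k+3$.

\subsection{Pfaffian Operators}
Let $T_a$ and $L_{ab}$ be the vector fields on an affine Grassmannian that
are induced by the fields $\partial_a$ and $x_a\partial_b-x_b\partial_a$
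on $\bbr^n$. For a set $I\subset\{1,\dots,n\}$ with $2k+3$ elements, put
\be\label{pf}
U_I=\sum\sgn(i_0,\dots,i_{2k+2})\,
T_{i_0}L_{i_1i_2}L_{i_3i_4}\cdots L_{i_{2k+1}i_{2k+2}}.
\ee
The sum is over all orderings of $I$, and the sign is taken relative to
the increasing ordering. The factors in each term commute, because their
indices are distinct. Hence the transpose of $U_I$ is $(-1)^kU_I$. The
$U_I$ transform under $O(n)$ as the components of an antisymmetric tensor,
so
\[
Q=(-1)^k\sum_IU_I^2
\]
is a symmetric operator commuting with $O(n)$.

\begin{lemma}\label{l:pf}
All $U_I$ vanish on $C^\infty(G(n,d))$ if $d\le k$. On $G(n,j)$, some
$U_I$ has a nonzero principal symbol at $\tau_0=\spn(e_1,\dots,e_j)$.
\end{lemma}

\begin{proof}
Parametrize $d$-planes as $z_0+\spn(z_1,\dots,z_d)$, and let
$\partial_{pa}=\partial/\partial z_{pa}$. Then $T_a=\partial_{0a}$ and
$L_{ab}=\sum_{p=0}^d(z_{pa}\partial_{pb}-z_{pb}\partial_{pa})$. Each
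monomial in the expansion of \eqref{pf} contains $k+2$ derivatives. If
$d\le k$, two of them have the same $p$. The monomial is then symmetric in
the corresponding two indices from $I$, and the antisymmetrization
annihilates it.

The fields $T_b$ and $L_{ab}$ with $a\le j<b$ form a basis of the tangent
space at $\tau_0$. The fields $T_a$ with $a\le j$ vanish at $\tau_0$, as
do the $L_{ab}$ with $a,b\le j$ or $a,b>j$. Take the covector that equals
$1$ on $T_n$ and on $L_{a,j+a}$, $1\le a\le k+1$, and is zero on the other
basis vectors. This is possible because $k+1\le j$ and $j+k+1<n$. For
\[
I=\{1,\dots,k+1\}\cup\{j+1,\dots,j+k+1\}\cup\{n\},
\]
the principal symbol of $U_I$ at this covector has modulus
$2^{k+1}(k+1)!$.
\end{proof}

\subsection{Compact Grassmannians}
Let $N=n-1$ and $j_0=\min(j,N-j)$. Then $j_0\ge k+1$. We use the following
known decomposition \cite{St75,Gr}. The space $L^2(G_{N,j})$ is the
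orthogonal sum of pairwise inequivalent irreducible $O(N)$-modules
$V_\mu$, indexed by the integer sequences
$\mu_1\ge\dots\ge\mu_{j_0}\ge0$. Put $z_a=e_{2a-1}+ie_{2a}$ and
$\mu_{j_0+1}=0$. Then $V_\mu$ contains the function
\[
p_\mu(\xi)=\prod_{q=1}^{j_0}\Delta_q(\xi)^{\mu_q-\mu_{q+1}},\qquad
\Delta_q(\xi)=\det\big(z_a^TP_\xi z_b\big)_{a,b\le q},
\]
which is a highest weight vector for $\mathfrak{so}(N)$ of weight
$(2\mu_1,\dots,2\mu_{j_0},0,\dots,0)$.

For $J\subset\{1,\dots,N\}$ with $2k+2$ elements, define $W_J$ as in
\eqref{pf}, but without the factor $T$. The operator
\[
Q_0=\sum_JW_J^*W_J=(-1)^{k+1}\sum_JW_J^2
\]
commutes with $O(N)$, so it acts on $V_\mu$ as a scalar $q_\mu\ge0$. For a
function $F$ on $G_{N,j}$ and $\eta\in G_{N,k}$, let $(CF)(\eta)$ be the
average of $F$ over all $\xi\supset\eta$. The adjoint $C^*$ averages over
all $\eta\subset\xi$. The next lemma is contained in the work of Grinberg
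and Kakehi \cite{Gr,Ka}; we include a short proof.

\begin{lemma}\label{l:cpt}
If $q_\mu=0$, then $C^*C$ acts on $V_\mu$ as a positive scalar.
\end{lemma}

\begin{proof}
Let $J=\{1,\dots,2k+2\}$. The Pfaffian $W_J$ is a nonzero central element
of degree $k+1$ in the enveloping algebra of $\mathfrak{so}(2k+2)$, and it
changes sign under conjugation by a reflection. Its Harish-Chandra image
is therefore odd in each of its $k+1$ variables, and so is a nonzero
multiple of their product. Thus
\[
W_Jp_\mu=c'\prod_{a=1}^{k+1}(2\mu_a+k+1-a)\,p_\mu,\qquad c'\ne0.
\]
If $q_\mu=0$, then $W_Jp_\mu=0$, which forces $\mu_{k+1}=0$.

Now let $\eta=\spn(e_2,e_4,\dots,e_{2k})$ and $\xi\supset\eta$. Since
$z_a^Tz_b=0$, we have for $a,b\le k$
\[
z_a^TP_\xi z_b=-z_a^TP_{\xi^\perp}z_b
=-P_{\xi^\perp}e_{2a-1}\cdot P_{\xi^\perp}e_{2b-1}.
\]
So $(-1)^q\Delta_q(\xi)$ is a Gram determinant for $q\le k$. It is positive
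for almost all $\xi\supset\eta$, because $\dim\xi^\perp=N-j>k$. Only these
$\Delta_q$ occur in $p_\mu$, and hence $(Cp_\mu)(\eta)\ne0$. By Schur's
lemma, $C^*C$ is a positive scalar on $V_\mu$.
\end{proof}

\subsection{Description of the Null Space}
Let $\N$ be the closed linear span in $L^1_\ell(G(n,j))$ of the functions
$U_Ih$, $h\in C_c^\infty(G(n,j))$. Let $\M$ be the space of all
$f\in L^1_\ell$ that satisfy $U_If=0$ for every $I$ in the sense of
distributions.

\begin{theorem}\label{th:ker}
Let $j>k$ and $j+k<n-1$. Then, in $L^1_\ell(G(n,j))$,
\[
\ker\rjk=\ker\A_k=\N.
\]
Every nonempty open set supports a nonzero $C_c^\infty$ function from
$\N$. Moreover, $\M\cap\N=\{0\}$ and $\M+\N$ is dense in $L^1_\ell$.
\end{theorem}

\begin{proof}
STEP 1. Let $h\in C_c^\infty(G(n,j))$ and $w\in C_c^\infty(G(n,k))$. The
pairing $\langle\rjk h,w\rangle$ is invariant under $M(n)$. Differentiating
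along one-parameter subgroups and using Lemma \ref{l:pf}, we get
\[
\langle\rjk U_Ih,w\rangle=(-1)^k\langle\rjk h,U_Iw\rangle=0.
\]
Together with Lemma \ref{l:dom} and Theorem \ref{th:inv}, this gives
\be\label{chain}
\N\subset\ker\rjk\subset\ker\A_k.
\ee
By Lemma \ref{l:pf}, there are nonzero functions $U_Ih$ supported in any
neighborhood of $\tau_0$. Rigid motions carry them to nonzero elements of
$\ker\rjk$ supported in any prescribed open set. It remains to prove the
inclusion $\ker\A_k\subset\N$ and the claims about $\M$.

\smallskip
STEP 2. Let $\chi$ be a real smooth function on $[0,\infty)$ that has
compact support and is constant near $0$. Let $B_\chi$ be the Fourier
multiplier $\chi(|y|)$ on the fibers $\xi^\perp$. Equivalently, $B_\chi f$
is the integral of the translates of $f$ against the Schwartz function on
$\bbr^n$ whose Fourier transform is $\chi(|y|)$. For an irreducible
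representation $\Lambda$ of $O(n)$, let $E_\Lambda$ be the projection onto
the corresponding isotypic component. We consider the operators
\be\label{B}
B=B_\chi E_\Lambda,\qquad\chi\in C_c^\infty(0,\infty).
\ee

We claim that every $f\in L^1_\ell$ lies in the closed linear span of the
functions $Bf$. By the Peter--Weyl theorem, it is enough to approximate
$f$ by functions $B_\chi f$ with $\chi\in C_c^\infty(0,\infty)$. Take
$\chi(t)=\theta(\delta t)-\theta(t/\delta)$, where $\theta$ is a smooth
cutoff equal to $1$ near $0$, and let $\delta\to0$. The first term is an
approximate identity, so its contribution tends to $f$. The second term
acts on each fiber as convolution with
$\phi_\delta(u)=\delta^{n-j}\phi(\delta u)$, where $\phi$ is a fixed radial
Schwartz function. Put $\omega_0(u)=(1+|u|)^{-\ell}$. Since $\ell<n-j$,
the Hardy--Littlewood maximal function of $\omega_0$ is at most
$c\,\omega_0$. Hence $|\phi_\delta|*\omega_0\le c\,\omega_0$. Also
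$|\phi_\delta|*\omega_0\to0$ pointwise. By dominated convergence,
\[
\|\phi_\delta*f\|_{L^1_\ell}\le\int|f|\,(|\phi_\delta|*\omega_0)\,d\tau\to0,
\]
and the claim follows.

\smallskip
STEP 3. Fix $B$ as in \eqref{B}. We construct a bounded operator $\Pi$ on
$L^1_\ell$ such that for every $h\in C_c^\infty(G(n,j))$,
\be\label{split}
\Pi h=Qh_1,\qquad(B-\Pi)h=\I_kw.
\ee
Here $h_1$ on $G(n,j)$ and $w$ on $G(n,k)$ have smooth densities with
compact support in $\{y\ne0\}$. In particular, they decrease rapidly
together with all their derivatives.

On a density $m(\xi,y)$, the field $T_a$ acts as multiplication by $iy_a$,
and $L_{ab}$ acts as the infinitesimal rotation of the pair $(\xi,y)$. At
$y=te_n$, only the terms of \eqref{pf} with $i_0=n$ survive. Therefore
\[
(U_Im)(\cdot,te_n)=\begin{cases}
it\,W_J[m(\cdot,te_n)],&I=J\cup\{n\},\\ 0,&n\notin I.\end{cases}
\]
Apply this twice and use $O(n)$-invariance. We find that $Q$ acts on
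$m(\cdot,y)$ as $|y|^2Q_0$, where $G_j(y^\perp)$ is identified with
$G_{N,j}$ by a rotation.

Let $S$ be the finite set of those $\mu$ for which $V_\mu$ occurs in the
restriction of $\Lambda$ to $O(N)$. If $m$ is the density of $Bh$, then
$m(\cdot,y)\in\bigoplus_{\mu\in S}V_\mu$ for all $y\ne0$. Choose a real
polynomial $p(t)=\sum_{a\ge1}c_at^a$ with $p(q_\mu)=1$ for all $\mu\in S$
such that $q_\mu\ne0$. Put
\[
\Pi=\sum_{a\ge1}c_a\,Q^aB_{\chi_a}E_\Lambda,\qquad
\chi_a(t)=t^{-2a}\chi(t).
\]
The operator $B_{\chi_a}E_\Lambda$ integrates the action of $M(n)$ against
a smooth function on $M(n)$ whose derivatives all decrease rapidly.
Applying $T_b$ or $L_{bb'}$ produces an operator of the same kind. So $\Pi$
is bounded on $L^1_\ell$. The first identity in \eqref{split} is clear.

The density of $(B-\Pi)h$ is $m_0=(1-p(Q_0))m$. Thus $m_0(\cdot,y)$ lies in
the sum of the $V_\mu$ with $\mu\in S$ and $q_\mu=0$. By Lemma
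\ref{l:cpt}, there is a polynomial $\tilde p$ such that
$C^*C\,\tilde p(C^*C)$ is the identity on this sum. Let $w$ have the
density
\[
(2\pi)^{k-j}\,C\,\tilde p(C^*C)\,m_0(\cdot,y),
\]
where $C$ acts in $y^\perp$. This density is smooth, because the rotation
identifying $y^\perp$ with $\bbr^N$ can locally be chosen smooth in $y$.
Formula \eqref{slice2} now gives the second identity in \eqref{split}.

Finally, $Q$, $B_{\chi_a}$ and $E_\Lambda$ are symmetric and commute with
one another. Hence
\be\label{sym}
\langle Bf,h\rangle=\langle f,Bh\rangle,\qquad
\langle\Pi f,h\rangle=\langle f,\Pi h\rangle
\ee
for $f,h\in C_c^\infty$, and by continuity for all $f\in L^1_\ell$.

\smallskip
STEP 4. Multiplying $h_1$ by cutoffs $\theta(\delta|\tau|)$ and letting
$\delta\to0$, we see that $Qh_1\in\N$, and that $\langle f,Qh_1\rangle=0$
for $f\in\M$. Since $C_c^\infty$ is dense and $\Pi$ is bounded, $\Pi$ maps
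$L^1_\ell$ into $\N$. By \eqref{sym}, $\Pi$ vanishes on $\M$.

Let $\A_kf=0$. By \eqref{sym}, \eqref{split} and \eqref{duali},
\[
\langle(B-\Pi)f,h\rangle=\langle f,\I_kw\rangle=\langle\A_kf,w\rangle=0
\]
for all $h\in C_c^\infty$. So $Bf=\Pi f\in\N$ for every $B$, and Step 2
gives $f\in\N$. Thus the three spaces in \eqref{chain} coincide. If in
addition $f\in\M$, then $Bf=\Pi f=0$ for every $B$, and $f=0$.

Lastly, $U_I\I_kw=\I_kU_Iw=0$ by Lemma \ref{l:pf}. Hence
$Bh=\Pi h+\I_kw\in\N+\M$. By Step 2, the functions $Bh$ span a dense
subspace of $L^1_\ell$.
\end{proof}

\begin{remark}
The transform $\rjk$ is thus injective on $\M$. This space contains the
radial functions in $L^1_\ell$. By Lemma \ref{l:pf} with $d=0$, it also
contains the $j$-plane transforms of functions in $L^p(\bbr^n)$,
$1\le p<n/(j+k)$. These are the two classes inverted in \cite{RW19} for
$\ell\ge2$, which explains why no condition $j\le k$ appears there. For a
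general $f\in\M$ we have proved uniqueness and a formula for $\A_kf$, but
we do not give a closed formula for $f$ itself.
\end{remark}

\section{Sharpness of the Integrability Condition}\label{s:sharp}

We return to arbitrary $j,k,\ell\ge1$. For the hyperplane Radon transform,
absolute convergence of the integrals is known not to imply uniqueness
\cite{Za,AG}. For $\rjk$, uniqueness fails as soon as the weight in
\eqref{class} is weakened. The measure used below is a variant of a Riesz
product.

\begin{theorem}\label{th:sharp}
Let $\omega$ be a positive nonincreasing function on $[0,\infty)$ that
tends to $0$ at infinity. There is a nonzero bounded function
$f\in C^\infty(G(n,j))$ such that
\be\label{wt}
\int_{G(n,j)}\frac{|f(\tau)|\,\omega(|\tau|)}{(1+|\tau|)^\ell}\,d\tau<\infty,
\ee
while $(\rjk|f|)(\zeta)<\infty$ and $(\rjk f)(\zeta)=0$ for all $\zeta$ in
an open set of full measure.
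\end{theorem}

\begin{proof}
STEP 1. Fix $\psi=\theta'$, where $0\ne\theta\in C_c^\infty(\bbr)$. For a
compactly supported measure $\mu$ on $\bbr$, put
\[
g_\mu(a,s)=\int\psi(a+st)\,d\mu(t),\qquad
\|\mu\|_\omega=\int_{\bbr^2}|g_\mu(a,s)|\,\frac{\omega(|s|)}{1+|s|}\,da\,ds.
\]
We construct a positive measure $\mu\ne0$ with $\|\mu\|_\omega<\infty$
whose support is compact and has Lebesgue measure zero.

Identify $e\in C_c^\infty(\bbr)$ with the measure $e\,dt$. Minkowski's
inequality and integration by parts give
\be\label{parts}
\begin{gathered}
\|g_e(\cdot,s)\|_1\le c\,\|e\|_1,\qquad
\|g_{e'}(\cdot,s)\|_1\le c\,|s|\,\|e\|_1,\\
\|g_e(\cdot,s)\|_1\le c\,\|e'\|_1/|s|.
\end{gathered}
\ee
In particular, $\|e\|_\omega<\infty$. Let $b\ge0$ be a smooth $1$-periodic
function with mean $1$ that vanishes on $[0,1/2]$, and let $b_1$ be a
periodic primitive of $b-1$. For $d\in C_c^\infty(\bbr)$ and $R\ge1$,
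consider
\[
e_R(t)=d(t)\,(b(Rt)-1)=R^{-1}\big(d(t)\,b_1(Rt)\big)'-R^{-1}d'(t)\,b_1(Rt).
\]
By \eqref{parts},
$\|g_{e_R}(\cdot,s)\|_1\le c_d\min\{(1+|s|)/R,\ R/|s|\}$, with $c_d$
independent of $R$. Therefore, as $R\to\infty$,
\[
\|e_R\|_\omega\le c_d\Big(\frac1R\int_0^R\omega(s)\,ds+\omega(R)\Big)\to0.
\]
Also $\int e_R\to0$, and the measure of the set of $t\in\supp d$ with
$Rt\in[1/2,1]+\mathbb Z$ tends to $|\supp d|/2$.

Start with $0\le d_0\in C_c^\infty(\bbr)$, $\int d_0=1$, and put
$d_{q+1}(t)=d_q(t)\,b(R_qt)$. Choose $R_q$ so large that
\[
\|d_{q+1}-d_q\|_\omega\le2^{-q},\qquad
\Big|\int(d_{q+1}-d_q)\Big|\le2^{-q-2},
\]
and $|\supp d_{q+1}|\le\frac23|\supp d_q|$. A subsequence of $d_q$
converges weakly to a positive measure $\mu$ of mass at least $1/2$. Its
support lies in the null set $\bigcap_q\supp d_q$. By Fatou's lemma,
$\|\mu\|_\omega<\infty$.

\smallskip
STEP 2. Take a nonzero $\psi_1\in C_c^\infty(\bbr^{k-1})$, with $\psi_1=1$
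if $k=1$. Let $\chi\ge0$ be a smooth function on $G_{n,j}$ that equals $1$
at $\xi_0=\spn(e_{n-j+1},\dots,e_n)$. We take its support so small that,
for $\xi\in\supp\chi$, the coordinates $u_1,\dots,u_{n-j}$ parametrize
$\xi^\perp$ with uniformly bounded Jacobian. Define
\[
f(\xi+u)=\chi(\xi)\,g_\mu(u_1,u_{k+1})\,\psi_1(u_2,\dots,u_k),
\qquad u\in\xi^\perp.
\]
This function is smooth and bounded. It is nonzero, because
$g_\mu(a,0)=\mu(\bbr)\psi(a)$. We have $\omega(|u|)\le\omega(|u_{k+1}|)$,
and the integral of $(1+|u|)^{-\ell}$ in the $\ell-1$ variables
$u_{k+2},\dots,u_{n-j}$ is at most $c/(1+|u_{k+1}|)$. So the integral
\eqref{wt} does not exceed $c\,\|\mu\|_\omega$.

Put $A_tu=(u_1+tu_{k+1},u_2,\dots,u_k)$ and $H=\psi\otimes\psi_1$. Then
$\int_{\bbr^k}H=0$ and
\[
f(\xi+u)=\chi(\xi)\int H(A_tu)\,d\mu(t),\qquad u\in\xi^\perp.
\]
Let $\Omega$ be the set of $\eta\in G_{n,k}$ such that $A_t:\eta\to\bbr^k$
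is invertible for all $t\in\supp\mu$. This set is open. For almost every
$\eta$, the projection of $\eta$ to the first $k+1$ coordinates is a
hyperplane. Its normal $(\nu_1,\dots,\nu_{k+1})$ is uniformly distributed,
and $A_t|_\eta$ is singular exactly when $\nu_{k+1}=t\nu_1$. The ratio
$\nu_{k+1}/\nu_1$ has an absolutely continuous distribution and $\supp\mu$
is a null set, so $\Omega$ has full measure.

Let $\eta\in\Omega$, $\xi\perp\eta$, $u\in\eta$ and $v\in\eta^\perp$. The
point of $\xi+u+v$ nearest to the origin is $u+P_{\xi^\perp}v$. For
$t\in\supp\mu$,
\[
\int_\eta|H(A_tu+A_tP_{\xi^\perp}v)|\,du=\frac{\|H\|_1}{|\det A_t|_\eta|},
\]
which is bounded uniformly in $t$, $\xi$ and $v$. The same integral
without the absolute value is zero. By Fubini's theorem, \eqref{def}
converges absolutely and vanishes for every $\zeta=\eta+v$ with
$\eta\in\Omega$.
\end{proof}

\end{document}
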